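\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Subsonic Euler flows in bounded nozzles]{A Short Construction of Three Dimensional Steady Subsonic Euler Flows in Bounded Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chen and Xie on steady subsonic Euler flows in a rectangular nozzle with prescribed normal momentum. Potential flows exist up to a critical flux, at which they converge to a subsonic-sonic flow, and each of them persists under small changes of the flux, the incoming normal vorticity and the Bernoulli function. A Clebsch formula gives the rotational part of the velocity explicitly and leaves one scalar equation to solve. One regularity lemma both continues the potential flows and restores the derivative lost in that formula. The sonic limit follows from a pointwise inequality, which also gives a rate of convergence.
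\end{abstract}

\maketitle

\section{Introduction and Main Results}

The steady Euler system is of mixed elliptic-hyperbolic type in subsonic regions, and reduces to one elliptic equation when the flow is irrotational. Subsonic potential flows past a body were constructed by Shiffman \cite{Sh} and Bers \cite{Be}, and flows in infinite nozzles by Xie and Xin \cite{XX}. Their limits at the sonic speed have been obtained by compensated compactness \cite{CDSW,XX,HWW}.

For three dimensional flows with vorticity, Alber \cite{Al} proposed to prescribe the normal flux on the whole boundary, and the Bernoulli function and normal vorticity at the entrance. He treated incompressible fluids; see also \cite{TX,Se}, and \cite{BW} for a different approach. Molinet \cite{Mo} extended the method to compressible fluids in certain domains with edges. Chen and Xie \cite{CX} solved the compressible problem in a rectangular nozzle, near an arbitrary subsonic potential flow. Later, Weng and Xin \cite{WX} introduced a deformation-curl decomposition. With it, they and Weng and Yao \cite{WY} treated the full Euler system near one dimensional flows, in \cite{WY} for a general smooth cross section. The constructions in \cite{Al,CX,WX,WY} solve a transport equation for the vorticity and then a first order elliptic system for the velocity. Here we prove both main theorems of \cite{CX} without solving either.

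The equations are
\begin{equation}\label{euler}
\Div(\rho u)=0,\qquad \Div(\rho u\otimes u)+\nabla p(\rho)=0,
\end{equation}
where $\rho>0$ is the density, $u$ is the velocity, and the pressure $p$ is smooth with $p',p''>0$ on $(0,\infty)$. Let $c=\sqrt{p'}$ be the sound speed and $h$ the enthalpy, $h'=c^2/\rho$. The function $h$ maps $(0,\infty)$ onto $(h(0+),\infty)$, and we write $H=h^{-1}$. A flow is subsonic if $|u|<c(\rho)$. In terms of the Bernoulli function $B=\frac12|u|^2+h(\rho)$, and given the first equation in \eqref{euler}, the second one is equivalent to
\begin{equation}\label{crocco}
u\times\curl u=\nabla B .
\end{equation}

The nozzle is the closed box $\Omega=[0,L]\times[0,1]^2$. Its entrance $\Gamma_-$ and exit $\Gamma_+$ are the closed faces $x_1=0$ and $x_1=L$, and the other four faces form the wall $\Gamma$. With $n$ the outer normal, the boundary conditions are
\begin{equation}\label{bc}
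\rho u\cdot n=f\ \text{ on }\partial\Omega,\qquad
\curl u\cdot n=\kappa,\quad B=B_0\ \text{ on }\Gamma_- .
\end{equation}
Fix $\alpha\in(0,1)$, and let $\nu$ be the normal to the boundary of a square $\Gamma_\pm$ within its plane. The flux $f$ is given face by face. We call it \emph{admissible} if $f=0$ on $\Gamma$, $f\in C^{2,\alpha}(\Gamma_\pm)$, and
\begin{equation}\label{adm}
\pm f>0\ \text{ on }\Gamma_\pm,\qquad \int_{\partial\Omega}f=0,\qquad \partial_\nu f=0\ \text{ on }\partial\Gamma_\pm .
\end{equation}
Solutions are understood to be in $C^1(\Omega)$, and $\|\cdot\|_{m,\alpha}$ is the $C^{m,\alpha}$ norm. Throughout, $\bar B$ is a constant with $\bar B>h(0+)$, as the Bernoulli function of any flow must satisfy.

\begin{thm}\label{thm1}
Let $f$ be admissible. There is $\theta^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<\theta<\theta^*$, the problem \eqref{euler}, \eqref{bc} with flux $\theta f$, $\kappa=0$ and $B_0=\bar B$ has exactly one subsonic solution $(\rho_\theta,u_\theta)$ whose first velocity component is positive on $\Omega$. It is irrotational and belongs to $C^{2,\alpha}(\Omega)$.
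\item[(ii)] $\max_\Omega|u_\theta|/c(\rho_\theta)\to1$ as $\theta\to\theta^*$.
\item[(iii)] There is a bounded field $u_*$ with $\|u_\theta-u_*\|_{L^4(\Omega)}\le C(\theta^*-\theta)^{1/3}$. Along a subsequence, $(\rho_\theta,u_\theta)\to(\rho_*,u_*)$ almost everywhere, where $\rho_*=H(\bar B-\frac12|u_*|^2)$. The limit satisfies $\curl u_*=0$ in distributions and
\begin{equation}\label{weak}
\int_\Omega\rho_*u_*\cdot\nabla\eta=\theta^*\int_{\partial\Omega}f\eta\qquad\text{for all }\eta\in C^1(\Omega).
\end{equation}
That is, $\rho_*u_*$ is divergence free and has normal trace $\theta^*f$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $\bar f$ be admissible, and suppose that the problem \eqref{euler}, \eqref{bc} with data $(\bar f,0,\bar B)$ has a subsonic solution $(\bar\rho,\bar u)$ with $\bar u_1>0$ on $\Omega$. There is $\epsilon_0>0$ such that, whenever $f$ is admissible,
\begin{equation}\label{edge}
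\kappa=\partial_\nu B_0=0\quad\text{on }\partial\Gamma_-,
\end{equation}
and
\[
\epsilon:=\|f-\bar f\|_{2,\alpha}+\|\kappa\|_{1,\alpha}+\|B_0-\bar B\|_{2,\alpha}\le\epsilon_0,
\]
the problem \eqref{euler}, \eqref{bc} has a subsonic solution $(\rho,u)\in C^{2,\alpha}(\Omega)$ with $u_1>0$.
\end{thm}

\begin{rmk}
These are Theorems 1 and 2 of \cite{CX}, with two small improvements: the whole family converges in (iii), with a rate, and we do not require $B_0=\bar B$ on $\partial\Gamma_-$. As in \cite{CX}, Theorem \ref{thm2} asserts existence only.
\end{rmk}

\begin{rmk}
The condition $\partial_\nu f=0$ is not repeated in the statement of \cite[Theorem 2]{CX}, but the proof there uses it, and it is necessary. Take a $C^2$ solution with $u_1>0$ and data satisfying \eqref{edge}. On the wall $x_2=0$ we have $u_2=0$, hence $\partial_2\rho=0$ by the momentum equation. Differentiating that equation in $x_2$ shows that $(\partial_2u_1,\partial_2u_3)$ solves a homogeneous linear ODE along the streamlines in this wall. It vanishes at the entrance by \eqref{edge}. So $\partial_2(\rho u_1)=0$ on the whole wall.
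\end{rmk}

The proof of Theorem \ref{thm2} seeks the velocity in the form
\[
u=\nabla\phi+(B-\bar B)\nabla\tau+K(\gamma)\nabla\gamma_3,\qquad B=B_0(\gamma).
\]
Here $\gamma=(\gamma_2,\gamma_3)$ is the point where the streamline enters the nozzle, $\tau$ is the travel time from that point, and $K$ is a primitive of $-\kappa$. Every such field satisfies \eqref{crocco} and the entrance conditions on $B$ and $\curl u$, so only the continuity equation for $\phi$ remains. The formula loses a derivative, but its curl loses nothing more, and Lemma \ref{reg} then returns $u$ to $C^{2,\alpha}$. The same lemma proves Theorem \ref{thm1}(ii) without any truncation of the equation. The only PDE theory we quote concerns linear scalar elliptic equations.

The ingredients have a long history. Representations of this kind go back to Clebsch \cite{Cl} and Weber \cite{We}, and $\tau$ is Lighthill's drift function \cite{Li}. Goldstein \cite{Go} used such a splitting to reduce linearized disturbances of a potential flow to one scalar equation. Iterating between streamlines and an elliptic problem is the scheme of Grad and Rubin \cite{GR}. Reflection across the walls and tangential differentiation of the boundary condition are used in \cite{CX}, and the system estimated in Lemma \ref{reg} is the deformation-curl system of \cite{WX}. The monotonicity of the subsonic mass flux, which we use in quantitative form, underlies \cite{Sh,CDSW,HWW}. Our contribution is to combine these so that the vorticity equation, the div-curl problem, the contraction estimates and compensated compactness all drop out.

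Section \ref{sec2} contains the reformulation and two lemmas on the continuity equation. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. The appendix verifies a standard estimate for streamlines.

\section{Preliminaries}\label{sec2}

We first remove the walls. Let $\T=\mathbb R^2/(2\mathbb Z)^2$ and $M=[0,L]\times\T$, and for $k=2,3$ let $R_k$ be the reflection $x_k\mapsto-x_k$. Call a function $g$ \emph{symmetric} if $g\circ R_k=g$, and a vector field $v$ symmetric if $v\circ R_k=R_kv$, for both $k$. A continuous symmetric field has $v_k=0$ where $x_k\in\mathbb Z$, so it is tangent to $\Gamma$.

Extend $f|_{\Gamma_\pm}$ and $B_0$ evenly, and $\kappa$ oddly, in each of $x_2$ and $x_3$. By \eqref{adm} and \eqref{edge}, the extensions satisfy $f\in C^{2,\alpha}(\partial M)$, $\int_{\partial M}f=0$, $B_0\in C^{2,\alpha}(\T)$ and $\kappa\in C^{1,\alpha}(\T)$, with norms comparable to the original ones. It suffices to construct symmetric solutions on $M$.

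The mass flux and the set of subsonic states are
\[
A(B,v)=H\big(B-\tfrac12|v|^2\big)\,v,\qquad
\U=\big\{(B,v):\ |v|<c\big(H(B-\tfrac12|v|^2)\big)\big\},
\]
where $B-\frac12|v|^2>h(0+)$ is understood. The set $\U$ is open, and the matrix
\begin{equation}\label{DA}
D_vA=\rho\,\big(I-c^{-2}v\otimes v\big),\qquad \rho=H\big(B-\tfrac12|v|^2\big),\quad c=c(\rho),
\end{equation}
is positive definite on $\U$. The continuity equation and the flux condition read
\begin{equation}\label{P}
\Div A(B,u)=0\ \text{ in }M,\qquad A(B,u)\cdot n=f\ \text{ on }\partial M .
\end{equation}

We next solve the momentum equation along streamlines. Write $x'=(x_2,x_3)$. The following lemma is proved in the appendix.

\begin{lem}\label{stream}
Let $v$ be a symmetric field on $M$ with $v_1\ge\sigma>0$ and $\|v\|_{2,\alpha}\le\Lambda$. There are unique functions $\gamma=(\gamma_2,\gamma_3)$ and $\tau$ on $[0,L]\times\mathbb R^2$ with
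\begin{equation}\label{gt}
v\cdot\nabla\gamma=0,\quad v\cdot\nabla\tau=1,\qquad \gamma=x',\ \ \tau=0\ \text{ at }x_1=0 .
\end{equation}
The functions $\gamma-x'$ and $\tau$ are periodic and are bounded in $C^{2,\alpha}(M)$ by $C(\sigma,\Lambda)$. They depend continuously on $v$ in the uniform norms. Moreover $\gamma\circ R_k=R_k\gamma$ and $\tau\circ R_k=\tau$.
\end{lem}

Put $K(y_2,y_3)=-\int_0^{y_2}\kappa(s,y_3)\,ds$. Because $\kappa$ is odd in each variable, $K$ is periodic, even in $y_2$ and odd in $y_3$. Also $\|K\|_{1,\alpha}\le C\|\kappa\|_{1,\alpha}$. For $v$ as in Lemma \ref{stream}, define
\begin{equation}\label{clebsch}
B[v]=B_0(\gamma),\qquad w[v]=\big(B[v]-\bar B\big)\nabla\tau+K(\gamma)\nabla\gamma_3 .
\end{equation}

\begin{prop}\label{form}
The function $B=B[v]$ and the field $w=w[v]$ are symmetric on $M$. They satisfy
\begin{gather}
v\times\curl w=\nabla B\ \text{ in }M,\qquad \curl w\cdot n=\kappa,\ \ B=B_0\ \text{ at }x_1=0,\label{mom}\\
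\|B-\bar B\|_{2,\alpha}+\|w\|_{1,\alpha}+\|\curl w\|_{1,\alpha}
\le C(\sigma,\Lambda)\big(\|B_0-\bar B\|_{2,\alpha}+\|\kappa\|_{1,\alpha}\big).\label{small}
\end{gather}
\end{prop}

\begin{proof}
The functions $B$ and $\tau$ are symmetric, while $K(\gamma)$ and $\gamma_3$ are both even in $x_2$ and both odd in $x_3$. Hence $w$ is symmetric. Taking the curl in \eqref{clebsch} gives
\[
\curl w=\nabla B\times\nabla\tau-\kappa(\gamma)\,\nabla\gamma_2\times\nabla\gamma_3 .
\]
No second derivative of $\gamma$ or $\tau$ appears, so Lemma \ref{stream} yields \eqref{small}. The identity $v\times(\nabla g\times\nabla\tilde g)=(v\cdot\nabla\tilde g)\nabla g-(v\cdot\nabla g)\nabla\tilde g$ and \eqref{gt} give $v\times\curl w=\nabla B$. At $x_1=0$ the vector $\nabla\tau$ is parallel to $n=-e_1$, and $e_1\cdot(\nabla\gamma_2\times\nabla\gamma_3)=1$. Thus $\curl w\cdot n=\kappa$ there.
\end{proof}

To study \eqref{P} we use three classical facts about linear equations; see \cite[Chapter 5]{Lb} and \cite[Section 6.7]{GT}. Let $a$ be a measurable symmetric matrix on $M$ with $\lambda I\le a\le\lambda^{-1}I$, and let $0<\mu<1$. Suppose that a bounded function $z\in H^1(M)$ solves the conormal problem
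\begin{equation}\label{lin}
\int_M(a\nabla z+F)\cdot\nabla\eta=\int_{\partial M}g\eta\qquad\text{for all }\eta\in H^1(M).
\end{equation}
\begin{enumerate}
\item[(E1)] (De Giorgi--Nash) There are $\delta\in(0,1)$ and $C$, depending only on $\lambda$ and $L$, such that $\|z\|_{0,\delta}\le C(\|z\|_\infty+\|F\|_\infty+\|g\|_\infty)$.
\item[(E2)] (Schauder) If $a,F,g\in C^{m,\mu}$ with $m\in\{0,1\}$, then $z\in C^{m+1,\mu}$ and $\|z\|_{m+1,\mu}\le C(\|z\|_\infty+\|F\|_{m,\mu}+\|g\|_{m,\mu})$, with $C$ depending only on $\lambda,L,\mu$ and $\|a\|_{m,\mu}$.
\item[(E3)] If $a\in C^{1,\mu}$, then $\psi\mapsto(\Div(a\nabla\psi),a\nabla\psi\cdot n)$ is an isomorphism from the functions of mean zero in $C^{2,\mu}(M)$ onto
\[
Y_\mu=\Big\{(g_0,g)\in C^{0,\mu}(M)\times C^{1,\mu}(\partial M):\ \int_Mg_0=\int_{\partial M}g\Big\}.
\]
\end{enumerate}

\begin{lem}\label{reg}
Let $Z\subset\U$ be compact. Let $u$ be a Lipschitz solution of \eqref{P} such that $(B,u)$ takes values in $Z$ and
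\[
\|B\|_{2,\alpha}+\|f\|_{2,\alpha}+\|\curl u\|_{1,\alpha}\le N .
\]
Then $u\in C^{2,\alpha}(M)$ and $\|u\|_{2,\alpha}\le\Lambda(Z,N)$. The bound does not depend on the Lipschitz constant of $u$.
\end{lem}

\begin{proof}
All bounds below depend only on $Z,N$ and the fixed $L,\alpha,p$. Put $\omega=\curl u$ and $a=D_vA(B,u)$, which is uniformly elliptic. Since $\partial_ku=\nabla u_k+\omega\times e_k$,
\[
\partial_k\big(A(B,u)\big)=a\nabla u_k+F_k,\qquad F_k=a(\omega\times e_k)+\partial_BA(B,u)\,\partial_kB .
\]
For $k=2,3$, test \eqref{P} with $\partial_k\eta$, where $\eta$ is smooth, and integrate by parts in the periodic variable $x_k$. This shows that
\begin{equation}\label{tang}
z=u_k\ \text{ solves \eqref{lin} with }F=F_k,\ g=\partial_kf\qquad(k=2,3).
\end{equation}
The gradient of the remaining component is given by
\begin{equation}\label{norm}
\begin{aligned}
\partial_ku_1&=\partial_1u_k+(\omega\times e_k)_1\qquad(k=2,3),\\
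a_{11}\partial_1u_1&=-\sum_{(i,j)\ne(1,1)}a_{ij}\partial_iu_j-\partial_BA(B,u)\cdot\nabla B .
\end{aligned}
\end{equation}
So $\nabla u_1$ is a linear combination of the entries of $\nabla u_2$, $\nabla u_3$, $\omega$ and $\nabla B$, with coefficients that are smooth functions of $(B,u)\in\U$.

Step 1: A H\"older bound. By \eqref{tang} and (E1), $u_2$ and $u_3$ are bounded in $C^{0,\delta}$, and we may take $\delta\le\alpha$. Let $D_r$ be the intersection of $M$ with a small ball of radius $r$ about $x_0\in M$. Let $\chi$ be a cutoff that equals $1$ on $D_r$, is supported in $D_{2r}$, and has $|\nabla\chi|\le C/r$. Taking $\eta=\chi^2(u_k-u_k(x_0))$ in \eqref{tang} gives
\[
\int_{D_r}|\nabla u_k|^2\le C\big(r^{1+2\delta}+r^3+r^{2+\delta}\big)\le Cr^{1+2\delta}\qquad(k=2,3).
\]
By \eqref{norm}, $\nabla u_1$ obeys the same bound. Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} now bounds $u_1$ in $C^{0,\delta}$.

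Step 2: Bootstrap. Suppose $u$ is bounded in $C^{m,\mu}$, with $m\in\{0,1\}$ and $0<\mu\le\alpha$. Then so are $a$, $F_k$ and $\partial_kf$. By (E2), $u_2$ and $u_3$ are bounded in $C^{m+1,\mu}$, and by \eqref{norm} so is $u_1$. Using this three times, we pass from $C^{0,\delta}$ to $C^{1,\delta}\subset C^{0,\alpha}$, then to $C^{1,\alpha}$, and then to $C^{2,\alpha}$.
\end{proof}

From now on $\beta=\alpha/2$. Potentials, and fluxes on $\partial M$, have mean zero.

\begin{lem}\label{ift}
Let $\bar\phi\in C^{2,\beta}(M)$, and suppose that $\bar u=\nabla\bar\phi$ is a subsonic solution of \eqref{P} with $(B,f)=(\bar B,\bar f)$. For all $(B,w,f)$ close to $(\bar B,0,\bar f)$ in $C^{1,\beta}$, there is $\phi\in C^{2,\beta}(M)$ such that $u=\nabla\phi+w$ is a subsonic solution of \eqref{P}. The map $(B,w,f)\mapsto u$ is Lipschitz in the $C^{1,\beta}$ norms and sends $(\bar B,0,\bar f)$ to $\bar u$. If $\bar\phi,B,w,f$ are symmetric, so is $u$.
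\end{lem}

\begin{proof}
The map
\[
(\phi,B,w,f)\mapsto\big(\Div A(B,\nabla\phi+w),\ A(B,\nabla\phi+w)\cdot n-f\big)
\]
is $C^1$ near $(\bar\phi,\bar B,0,\bar f)$. It takes values in $Y_\beta$ by the divergence theorem. Its derivative in $\phi$ at that point is the isomorphism (E3) with $a=D_vA(\bar B,\bar u)$. Apply the implicit function theorem. The reflections preserve the equation and the norms, so symmetry follows from local uniqueness.
\end{proof}

\section{Three Dimensional Potential Flows}\label{sec3}

In this section $B_0=\bar B$ and $\kappa=0$, and we write $A(v)=A(\bar B,v)$. The first lemma is Kelvin's circulation theorem in the form we need.

\begin{lem}\label{irrot}
Let $(\rho,u)$ solve \eqref{euler}, \eqref{bc} with $f=0$ on $\Gamma$, $\kappa=0$ and $B_0=\bar B$, and let $u_1>0$ on $\Omega$. Then $B\equiv\bar B$. The symmetric extension of $u$ is a Lipschitz solution of \eqref{P} and is the gradient of a symmetric function on $M$.
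\end{lem}

\begin{proof}
The extension is Lipschitz because $u$ is tangent to $\Gamma$. Let $X(s,y)$ be the streamline through $(0,y)$, parametrized by $x_1=s$, so that $\partial_sX=(u/u_1)(X)$. The walls are invariant, so $X$ is a $C^1$ diffeomorphism of $[0,L]\times(0,1)^2$, with continuous mixed derivatives $\partial_s\partial_{y_k}X$. By \eqref{crocco}, $B$ is constant on streamlines. Hence $B\equiv\bar B$ and $u\times\curl u=0$.

Put $b=u(X)\cdot\partial_sX$ and $b_k=u(X)\cdot\partial_{y_k}X$. Then
\[
\partial_sb_k-\partial_{y_k}b=(\curl u)(X)\cdot(\partial_sX\times\partial_{y_k}X)=0 .
\]
Since $\kappa=0$, there is $\phi_0$ with $b_k(0,y)=u_k(0,y)=\partial_{y_k}\phi_0$. Define $\phi(X(s,y))=\phi_0(y)+\int_0^sb(t,y)\,dt$. The derivatives of $\phi\circ X$ are $b$ and $b_k$, so $\nabla\phi=u$. Extend $\phi$ evenly. Equation \eqref{P} is preserved by the reflections.
\end{proof}

The function $q\mapsto c^2(H(\bar B-q^2/2))-q^2$ is positive at $0$ and strictly decreasing. It becomes negative, because either $q$ ranges over $[0,\infty)$, or $h(0+)$ is finite, which forces $c(0+)=0$. Let $q_c$ be its zero and $\rho_c=H(\bar B-q_c^2/2)$. The state $(\bar B,v)$ is subsonic exactly when $|v|<q_c$, and its Mach number increases continuously to $1$ as $|v|$ increases to $q_c$.

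\begin{lem}\label{mono}
Let $u=\nabla\phi$ and $\tilde u=\nabla\tilde\phi$ be Lipschitz subsonic solutions of \eqref{P} with $B=\bar B$ and fluxes $\theta f$ and $\tilde\theta f$. Then
\[
\|u-\tilde u\|_{L^4(M)}\le C|\theta-\tilde\theta|^{1/3},
\]
with $C$ independent of the two solutions and of $\theta,\tilde\theta$.
\end{lem}

\begin{proof}
For $|v|\le q_c$ we have $\rho\ge\rho_c$ and $c\ge q_c$, so \eqref{DA} gives $D_vA\ge\rho_c(1-|v|^2/q_c^2)I$. On the segment $v_t=tu+(1-t)\tilde u$,
\[
|v_t|^2=t|u|^2+(1-t)|\tilde u|^2-t(1-t)|u-\tilde u|^2\le q_c^2-t(1-t)|u-\tilde u|^2 .
\]
Integrating in $t$, we obtain the pointwise inequality
\[
\big(A(u)-A(\tilde u)\big)\cdot(u-\tilde u)\ge\frac{\rho_c}{6q_c^2}\,|u-\tilde u|^4 .
\]
Test both equations with $\phi-\tilde\phi$ and subtract. By the trace and Poincar\'e inequalities,
\[
\frac{\rho_c}{6q_c^2}\int_M|u-\tilde u|^4\le(\theta-\tilde\theta)\int_{\partial M}f(\phi-\tilde\phi)\le C|\theta-\tilde\theta|\,\|u-\tilde u\|_{L^4(M)} .\qedhere
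\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $J$ be the set of $\theta\ge0$ for which \eqref{P}, with $B=\bar B$ and flux $\theta f$, has a subsonic solution $u_\theta=\nabla\phi_\theta$ with $\phi_\theta\in C^{2,\beta}(M)$. The set $J$ contains $0$, and it is open in $[0,\infty)$ by Lemma \ref{ift}. It is bounded, since $\theta|f|\le H(\bar B)q_c$ for $\theta\in J$. Therefore
\[
\theta^*=\min\big([0,\infty)\setminus J\big)
\]
exists and is positive.

(i) Let $0<\theta<\theta^*$. The field $u_\theta$ is unique by Lemma \ref{mono}, hence symmetric, and it lies in $C^{2,\alpha}$ by Lemma \ref{reg}. With $\rho_\theta=H(\bar B-\frac12|u_\theta|^2)$, it solves \eqref{euler}, \eqref{bc} on $\Omega$, since both sides of \eqref{crocco} vanish. Its first component $z=\partial_1\phi_\theta$ satisfies
\[
\Div\big(D_vA(u_\theta)\nabla z\big)=0\ \text{ in }M,\qquad z=\theta|f|/\rho_\theta>0\ \text{ on }\partial M .
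\]
So $z>0$ by the maximum principle. Any other subsonic solution with positive first velocity component coincides with this one, by Lemmas \ref{irrot} and \ref{mono}.

(ii) Otherwise there are $q<q_c$ and $\theta_j\uparrow\theta^*$ with $|u_{\theta_j}|\le q$. Lemma \ref{reg}, with $Z=\{\bar B\}\times\{|v|\le q\}$, bounds $u_{\theta_j}$ in $C^{2,\alpha}$. A subsequence of $\phi_{\theta_j}$ then converges in $C^{2,\beta}$ to the potential of a subsonic solution with flux $\theta^*f$. This contradicts $\theta^*\notin J$.

(iii) By Lemma \ref{mono}, $u_\theta$ converges in $L^4$ as $\theta\uparrow\theta^*$, at the stated rate. The limit $u_*$ is curl free and $|u_*|\le q_c$. Along a subsequence, $u_\theta$ and hence $\rho_\theta$ converge almost everywhere. Dominated convergence in $\int_\Omega\rho_\theta u_\theta\cdot\nabla\eta=\theta\int_{\partial\Omega}f\eta$ gives \eqref{weak}.
\end{proof}

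\section{General Three Dimensional Flows}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{irrot} and \ref{reg}, the background velocity extends to a symmetric subsonic solution $\bar u=\nabla\bar\phi\in C^{2,\alpha}(M)$ of \eqref{P}, with $B=\bar B$ and flux $\bar f$.

Step 1: The iteration set. Let $2\sigma=\min\bar u_1>0$. Choose a compact set $Z\subset\U$ whose interior contains the range of $(\bar B,\bar u)$. Put $N=|\bar B|+\|\bar f\|_{2,\alpha}+1$, and let $\Lambda=\Lambda(Z,N)$ be the constant of Lemma \ref{reg}. These choices depend only on the background. The set
\[
\mathcal S=\big\{v\in C^{2,\alpha}(M;\mathbb R^3):\ v\text{ symmetric},\ v_1\ge\sigma,\ \|v\|_{2,\alpha}\le\Lambda\big\}
\]
contains $\bar u$, is convex, and is compact in $C^0(M)$.

Step 2: A map of $\mathcal S$ into itself. Given $v\in\mathcal S$, let $B=B[v]$ and $w=w[v]$. By \eqref{small},
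\begin{equation}\label{eps}
\|B-\bar B\|_{2,\alpha}+\|w\|_{1,\alpha}+\|\curl w\|_{1,\alpha}+\|f-\bar f\|_{2,\alpha}\le C\epsilon ,
\end{equation}
with $C$ depending only on the background. If $\epsilon_0$ is small, Lemma \ref{ift} provides a symmetric solution
\[
\mathcal Tv=\nabla\phi+w
\]
of \eqref{P} with $\|\mathcal Tv-\bar u\|_{1,\beta}\le C\epsilon$. Decrease $\epsilon_0$, independently of $v$, so that $(\mathcal Tv)_1\ge\sigma$, the pair $(B,\mathcal Tv)$ takes values in $Z$, and the right side of \eqref{eps} is at most $1$. Since $\curl\mathcal Tv=\curl w$, Lemma \ref{reg} applies with the chosen $Z$ and $N$. It gives $\|\mathcal Tv\|_{2,\alpha}\le\Lambda$, so $\mathcal Tv\in\mathcal S$.

Step 3: Continuity. Let $v^j\to v$ uniformly in $\mathcal S$. By Lemma \ref{stream} and interpolation, the corresponding $\gamma$ and $\tau$ converge in $C^1$. Hence $(B[v^j],w[v^j])\to(B[v],w[v])$ uniformly. This sequence is bounded in $C^{1,\alpha}$, so it converges in $C^{1,\beta}$. By Lemma \ref{ift}, $\mathcal Tv^j\to\mathcal Tv$.

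Step 4: The solution. Schauder's fixed point theorem \cite[Theorem 11.1]{GT} gives $u\in\mathcal S$ with $\mathcal Tu=u$. Put $B=B[u]$ and $\rho=H(B-\frac12|u|^2)$. Then $(\rho,u)\in C^{2,\alpha}(M)$ is subsonic, $u_1\ge\sigma$, and $B$ is its Bernoulli function. The continuity equation and the flux condition on $\Gamma_\pm$ are \eqref{P}, and symmetry gives $u\cdot n=0$ on $\Gamma$. Finally $\curl u=\curl w[u]$, so \eqref{mom} gives the momentum equation \eqref{crocco} and the two entrance conditions. The restriction of $(\rho,u)$ to $\Omega$ is the required flow.
\end{proof}

\appendix
\section{Estimates along Streamlines}

We prove Lemma \ref{stream}. The field $V=(v_2,v_3,1)/v_1$ is bounded in $C^{2,\alpha}$ by $C(\sigma,\Lambda)$. For $x\in[0,L]\times\mathbb R^2$, let $Y=(Y',Y_0)\in\mathbb R^2\times\mathbb R$ solve
\[
\partial_sY(s;x)=V\big(s,Y'(s;x)\big),\qquad Y(x_1;x)=(x',0).
\]
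By the method of characteristics, the unique solution of \eqref{gt} is $(\gamma,-\tau)=Y(0;x)$. Uniqueness gives the periodicity and the symmetries.

With $D$ denoting derivatives in the transverse variables,
\[
\partial_sDY=DV\,DY',\qquad \partial_sD^2Y=DV\,D^2Y'+D^2V(DY',DY'),
\]
and the initial values at $s=x_1$ do not depend on $x$. Gronwall's inequality bounds $DY$ and $D^2Y$. Applied to differences at two points $x$, it shows that $Y$ and $DY$ are Lipschitz in $x$, and that $D^2Y$ is $\alpha$-H\"older in $x$, with constants $C(\sigma,\Lambda)$. The derivatives involving $x_1$ are then bounded by differentiating
\[
\partial_1\gamma=-\frac{v_2\partial_2\gamma+v_3\partial_3\gamma}{v_1},\qquad
\partial_1\tau=\frac{1-v_2\partial_2\tau-v_3\partial_3\tau}{v_1},
\]
first in $x'$ and then in $x_1$. Finally, for two such fields $v$ and $\tilde v$, Gronwall's inequality gives $\|Y-\tilde Y\|_\infty\le C(\sigma,\Lambda)\|v-\tilde v\|_\infty$. \qed

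\end{document}
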